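\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\begin{center}
{\bf\Large Ultimate Relativity: the factorial tower\\[2mm]
and a sharp maximal acceleration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Ultimate Relativity (UR) conjecture asks for a maximal and a minimal value of every derivative of the position, with maxima $|d^{n+1}x/dt^{n+1}|\le c(c/L)^n$. We decide which towers of limits can hold in all inertial frames. The proposed tower allows only inertial motion, and no positive minimum exists. A tower $M_n$ allows accelerated motion if and only if $\inf_n(M_n/n!)^{1/n}>0$. We then solve the corrected problem. A complete worldline obeys the tower $(n+1)!\,c(c/L)^n$ if and only if it is holomorphic in the strip $|\im t|<L/c$ in every frame, and we describe all such worldlines by one integral formula. Their proper acceleration is at most $c^2/L$, and equality at a single event forces hyperbolic motion. If the tower is imposed at only one event, the best constant is $8/(3\sqrt3)$ instead of $1$. The results hold in every spacetime dimension.
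\end{abstract}

\section{Introduction and motivation}

Special relativity has one kinematical limit, the speed of light, and it is the same for all inertial observers. In his review of Extended Relativity in Clifford spaces (C-spaces, see \cite{CastroPavsic}), Gonz\'alez Hern\'andez \cite{GH} proposes that a fundamental length $L$ turns this limit into an infinite tower,
\be\label{geo}
\boxed{\left|\frac{d^{n+1}\bx}{dt^{n+1}}\right|\le c\left(\frac cL\right)^{n},\qquad n=0,1,2,\ldots}
\ee
He adds a dual tower of lower limits, and his \textit{Ultimate Relativity} (UR) conjecture promotes such limits to a principle. Neither tower is derived in \cite{GH}, and their behaviour under boosts is not examined. The closest work falls into three groups.

\begin{itemize}
\item \textbf{Maximal acceleration.} The case $n=1$ goes back to Caianiello \cite{Cai81} and Brandt \cite{Brandt}. The bound has been argued from the uncertainty relations \cite{Cai84} and from the size of a rigid body (see \cite{Toller}). It has also been built into the geometry \cite{Schuller,GT19,GT26}. A review is \cite{GTN}. These theories limit the second derivative.
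\item \textbf{Higher order kinematics.} Covariant jerk, snap and their successors are studied in \cite{RT,Pons,Batlle}, and the infinitesimal action of boosts on all the derivatives $d^k\bx/dt^k$ is written out in \cite{Takou}. The subject there is special motions, symmetries and conserved charges.
\item \textbf{Bandlimitation.} In one frame, \eqref{geo} says that the velocity contains no frequency above $c/L$, by Bernstein's inequality and its converse \cite{Boas}. Covariant bandlimits have been developed for fields \cite{Pye}.
\end{itemize}

A limit that belongs to a relativity principle should hold in every inertial frame, as the member $n=0$ of \eqref{geo} does. We adopt this reading and answer three questions.

\begin{enumerate}
\item \textit{Which towers are compatible with accelerated motion?} Exactly those that grow at least like $\varepsilon^n n!$ for some $\varepsilon>0$ (Theorem~\ref{event} and Corollary~\ref{towers}). This excludes \eqref{geo}.
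\item \textit{Which motions obey the corrected tower?} Theorem~\ref{main} gives all of them.
\item \textit{What is their maximal acceleration?} It is exactly $c^2/L$, and only the hyperbola reaches it (Theorem~\ref{sharp}).
\end{enumerate}

To our knowledge these results are new. The tools are classical, and we name their sources where we use them.

\section{Bits on frame-independent limits}

\subsection{Frames and derivatives}

We work in Minkowski space $\RR^{1+d}$, $d\ge1$, with product $\langle\,,\rangle$ of signature $(+,-,\ldots,-)$. We set $c=1$ and write $R$ for the time $L/c$. Dots and bars on spatial vectors are Euclidean. A \textit{frame} is an inertial frame. A \textit{worldline} is a smooth curve $\bx(t)$ with $|d\bx/dt|<1$, and it is \textit{complete} if $t$ runs over $\RR$. Its proper acceleration $a$ at an event is $|d^2\bx/dt^2|$ in the comoving frame.

A frame moving with velocity $\bw$, with $\gamma=(1-|\bw|^2)^{-1/2}$, uses the coordinates
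\be\label{boost}
t'=\gamma s,\qquad s=t-\bw\cdot\bx,\qquad \bx'=C_\bw\bx-\bw\,t'.
\ee
Here $C_\bw$ multiplies the component along $\bw$ by $1/\gamma$ and fixes the transverse ones. Since $ds/dt\ge1-|\bw|$, completeness does not depend on the frame. Regarding $\bx$ as a function of $s$, we have
\be\label{der}
\frac{d^{n+1}\bx'}{dt'^{\,n+1}}=\gamma^{-(n+1)}\,C_\bw\,\frac{d^{n+1}\bx}{ds^{n+1}},\qquad n\ge1 .
\ee

\textbf{Remark:} this already rules out minimal limits. Start from the comoving frame of an event. There $ds/dt=1$ for every $\bw$, so $d^{n+1}\bx/ds^{n+1}$ is bounded on $|\bw|\le1$, and \eqref{der} tends to zero as $|\bw|\to1$. No positive lower limit on any derivative of order two or more holds in all frames.

\subsection{One derivative at one event}

For an event $O$ on a worldline and $n\ge1$, put
\[
A_n=\sup_{\text{frames}}\left|\frac{d^{n+1}\bx}{dt^{n+1}}\right|_{O},\qquad
E_n=\min_p\ \max_{-1\le w\le1}(1-w^2)^{(n+2)/2}\,|p(w)|,
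\]
where $p$ runs over the real monic polynomials of degree $n-1$.

\begin{theorem}\label{event}
At every event and for every $n\ge1$,
\be\label{one}
A_n\ \ge\ (2n-1)!!\,E_n\,a^n\ \ge\ \frac{3\sqrt3}{8}\,\frac{n!}{\sqrt n}\left(\frac{3\sqrt3}{8}\,a\right)^{n}.
\ee
The first inequality is attained for each $n$ and $a$. Moreover
\be\label{local}
\boxed{a\le\frac{8}{3\sqrt3}\,\liminf_{n\to\infty}\left(\frac{A_n}{n!}\right)^{1/n}}
\ee
and the constant $8/(3\sqrt3)$ cannot be lowered.
\end{theorem}

\begin{proof}
Use the comoving frame with origin $O$ and first axis along the acceleration. Then $x_1=f(t)=at^2/2+\cdots$. Boost along this axis with velocity $w$, so that $t=s+wf(t)$. Lagrange's inversion formula gives
\[
f(t(s))=\sum_{k\ge1}\frac{w^{k-1}}{k!}\,\frac{d^{k-1}}{ds^{k-1}}f(s)^k
\]
as an identity of formal Taylor series. Since $f^k=O(s^{2k})$, equation \eqref{der} becomes
\be\label{poly}
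\frac{d^{n+1}x_1'}{dt'^{\,n+1}}\bigg|_O=(1-w^2)^{(n+2)/2}P_n(w),\qquad
P_n(w)=\sum_{k=1}^{n}\frac{w^{k-1}}{k!}\,(f^k)^{(n+k)}(0).
\ee
The coefficient of $w^{n-1}$ is $(2n)!\,(a/2)^n/n!=(2n-1)!!\,a^n$. This proves the first inequality.

For the second we use the conformal map familiar from the theory of incomplete polynomials \cite{LSV}. Put $w=\frac{\sqrt3}{4}(\zeta+\zeta^{-1})$. On $|\zeta|=1$ we have $w\in[-1,1]$ and $\sqrt{1-w^2}=|3-\zeta^2|/4$. The maximum principle for the polynomial $\zeta^{n-1}p(w)\left((3-\zeta^2)/4\right)^{n+2}$, evaluated at $\zeta=0$, gives
\[
E_n\ge\left(\frac{\sqrt3}{4}\right)^{n-1}\left(\frac34\right)^{n+2}=\frac{3\sqrt3}{4}\left(\frac{3\sqrt3}{16}\right)^n .
\]
Together with $(2n-1)!!\ge2^nn!/(2\sqrt n)$ this proves \eqref{one}, and \eqref{local} follows. Both sharpness statements are proved in Appendix~\ref{extremal}.
\end{proof}

\textit{Example:} $E_2=\max w(1-w^2)^2=16/(25\sqrt5)$. A frame-independent limit $J$ on the jerk therefore implies $a^2\le\frac{25\sqrt5}{48}\,cJ$, with no further assumption.

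\subsection{The geometric tower fails}

Under \eqref{geo} we have $A_n\le R^{-n}$, so the right side of \eqref{local} vanishes. \textbf{If \eqref{geo} holds in every frame, the motion is inertial.} Asking for \eqref{geo} only in the comoving frame does not help.

\begin{proposition}\label{comoving}
A complete worldline that satisfies \eqref{geo} at each event, in the comoving frame of that event, is straight.
\end{proposition}

\begin{proof}
The comoving Taylor series $\mathbf f_O(t)$ at an event $O$ is entire, and $|\mathbf f_O'(t)|\le e^{|t|/R}-1$. This is at most $1/2$ on the disc $|t|\le R\log(3/2)$. Hence $s=t-\bw\cdot\mathbf f_O(t)$ has a bounded holomorphic inverse on a disc independent of $O$ and $\bw$. Along a compact arc the boosts from a fixed frame to the comoving frames are bounded. Cauchy's estimates then give $|d^k\bx/dt^k|\le C^kk!$ on the arc, so the worldline is real analytic. It therefore coincides with the entire function $\mathbf f_O$ in the comoving frame of $O$.

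Suppose another event $O'$ has velocity $\bw\ne0$ in this frame, and let $t'$ be its comoving time. The functions $t'(t)$ and $t(t')$ are entire and inverse to each other, so they are affine. Thus $\bw\cdot d\bx/dt$ is constant. But it equals $0$ at $O$ and $|\bw|^2$ at $O'$, a contradiction.
\end{proof}

\textbf{Remark:} enlarging the frames to those of C-space only strengthens the obstruction. The C-space metric of \cite{GH} has at least two timelike directions. Let a curve in it have unit timelike tangent $u$ and acceleration $\alpha\neq0$ at an event. Choose a unit timelike $e_*\perp u$ with $\langle e_*,\alpha\rangle\ne0$, and use the time $t=\langle e,X\rangle$ with $e=\varepsilon u+\sqrt{1-\varepsilon^2}\,e_*$. Induction with the chain rule gives
\[
\frac{d^{n+1}X}{dt^{n+1}}=(-1)^n(2n-1)!!\,\frac{\langle e,\alpha\rangle^n}{\varepsilon^{2n+1}}\,u+O(\varepsilon^{-2n}).
\]
The part of $u$ orthogonal to $e$ tends to $u$ as $\varepsilon\to0$. So if all orthonormal frames of C-space are allowed, no finite limit of any order admits acceleration. From now on we keep to Lorentz frames.

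\section{Beyond the geometric tower}

\subsection{The factorial tower}

By Theorem~\ref{event}, a consistent tower must contain a factorial. The natural candidate turns out to describe a class of motions that can be found explicitly. Let $H$ be the set of future unit timelike vectors.

\begin{tcolorbox}
\begin{theorem}[The factorial tower]\label{main}
For a complete worldline and $R>0$ the following are equivalent.
\begin{itemize}
\item[(a)] In every frame, $\bx(t)$ extends holomorphically to the strip $S=\{|\im t|<R\}$.
\item[(b)] In every frame, at every event and for every $n\ge1$,
\be\label{fact}
\left|\frac{d^{n+1}\bx}{dt^{n+1}}\right|\le\frac{(n+1)!}{R^{n}} .
\ee
\item[(c)] The worldline is traced by
\be\label{rep}
X(\vartheta)=O+\int_{[-1,1]}\frac{\vartheta}{1-\xi\vartheta}\,dm(\xi),\qquad-1<\vartheta<1,
\ee
where $m$ is a finite $\RR^{1+d}$-valued measure such that
\be\label{cone}
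\langle e,dm\rangle\ge\frac R\pi\,d\xi\qquad\text{for all }e\in H .
\ee
\end{itemize}
In (c), $O$ may be any event of the worldline. Every measure satisfying \eqref{cone} defines a complete worldline.
\end{theorem}
\end{tcolorbox}

Condition (a) puts no bound on the size of the extension. It says only that the worldline is analytic and that no observer finds a Taylor radius smaller than $R$. The implication (b)$\Rightarrow$(a) is Taylor's theorem. We prove the others in the next three subsections.

\subsection{Matching the complex times of all observers}

Assume (a) and fix a reference frame. For $P=(P^0,\bP)\in\CC^{1+d}$ put $\ell_\bw(P)=P^0-\bw\cdot\bP$. For real $s$ and $|\bw|<1$, let $\Phi(s,\bw)$ be the event of the worldline at which $\ell_\bw=s$. By (a) and \eqref{boost}, $\Phi(\cdot,\bw)$ extends holomorphically to $|\im s|<\rho(\bw)$, where $\rho(\bw)=R\sqrt{1-|\bw|^2}$. The identity $\ell_\bw(\Phi(s,\bw))=s$ persists. So $\Phi$ is defined on
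\[
D=\left\{(s,\bw)\in\CC\times\RR^d:\ |\bw|^2+(\im s)^2/R^2<1\right\}.
\]

\textbf{Idea:} time dilation makes $D$ convex, and $\Phi$ solves a Burgers equation whose characteristics are straight lines. Convexity forces the extensions made by different observers to agree.

\begin{lemma}\label{match}
If $P\in\Phi(D)$ and $(\ell_\bw(P),\bw)\in D$, then $P=\Phi(\ell_\bw(P),\bw)$.
\end{lemma}

\begin{proof}
Write $P=\Phi(s_0,\bw_0)$, $\bb=\bw-\bw_0$, $\bw_\lambda=\bw_0+\lambda\bb$ and $F(s,\lambda)=\Phi(s,\bw_\lambda)$. By Appendix~\ref{hartogs}, $F$ is jointly analytic wherever $(s,\bw_\lambda)\in D$. For real $s$, implicit differentiation of $t-\bw_\lambda\cdot\bx(t)=s$ gives $\partial_\lambda t=(\bb\cdot\bx)\,\partial_st$. Thus
\[
\partial_\lambda F=(\bb\cdot\mathbf F)\,\partial_sF,
\]
where $\mathbf F$ is the spatial part of $F$. By the identity theorem this also holds for complex $s$.

The segment $(\ell_{\bw_\lambda}(P),\bw_\lambda)$, $0\le\lambda\le1$, lies in $D$ by convexity. Along it, $G(\lambda)=F(\ell_{\bw_\lambda}(P),\lambda)$ satisfies
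\[
G'(\lambda)=\bigl(\bb\cdot(\mathbf G-\bP)\bigr)\,\partial_sF,\qquad G(0)=P .
\]
This is a homogeneous linear differential equation for $G-P$. Hence $G\equiv P$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Let $P\in\Phi(D)$. If $\ell_\bw(P)$ is real for some $|\bw|<1$, Lemma~\ref{match} shows that $P$ is a real event of the worldline. So for every other $P\in\Phi(D)$,
\be\label{nozero}
\im P^0-\bw\cdot\im\bP\ne0\qquad\text{for all }|\bw|<1 .
\ee
It follows that $|\im\bP|\le|\im P^0|$. In particular
\be\label{speed}
|\im\bx(t)|\le|\im t|\qquad(t\in S).
\ee

Let $f$ be the component of $\bx$ along a real unit vector, with Taylor coefficients $f_k$ at a real point $t_0$. For $k\ge1$ and $r<R$,
\[
|f_k|\,r^k=\left|\frac1\pi\int_0^{2\pi}\im f(t_0+re^{i\varphi})\sin k\varphi\,d\varphi\right|
\le\frac r\pi\int_0^{2\pi}|\sin\varphi\,\sin k\varphi|\,d\varphi\le r .
\]
Letting $r\to R$ gives $|f_k|\le R^{1-k}$. The unit vector and the reference frame were arbitrary, so \eqref{fact} follows.
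\end{proof}

\subsection{One complex time for all observers}

We shall use the Nevanlinna--Loewner representation \cite[Ch.~II]{Donoghue}. Let $g$ be holomorphic on $\CC\setminus((-\infty,-1]\cup[1,\infty))$ and real on $(-1,1)$, with $\im g\ge0$ in the upper half-plane. Then
\be\label{loewner}
g(\vartheta)=g(0)+\int_{[-1,1]}\frac{\vartheta}{1-\xi\vartheta}\,d\mu(\xi)
\ee
for a finite positive measure $\mu$. The Taylor coefficients of $g$ are the moments of $\mu$, so $\mu$ is unique even among signed measures. The function
\be\label{theta}
\vartheta=\tanh\frac{\pi z}{2R}
\ee
maps $S$ conformally onto this slit plane and preserves the upper halves. Its inverse $z=(2R/\pi)\operatorname{artanh}\vartheta$ has the representation \eqref{loewner} with $d\mu=(R/\pi)\,d\xi$.

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
\textit{Step 1: $\Sigma=\Phi(D)$ is a simply connected Riemann surface.} Consider the open sets
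\[
\Omega_\bw=\{P\in\CC^{1+d}:\ |\im\ell_\bw(P)|<\rho(\bw)\}.
\]
They cover $\Sigma$. By Lemma~\ref{match}, $\Sigma\cap\Omega_\bw$ is exactly the image of $\Phi(\cdot,\bw)$, a holomorphic graph over a strip. So $\Sigma$ is an embedded complex curve.

The map $\Phi$ is continuous on $D$. Indeed, its $k$-th Taylor coefficient in $s$ at a real point $\sigma$ is continuous in $(\sigma,\bw)$. By (b), for $k\ge1$ it is bounded by $C(\bw)\rho(\bw)^{-k}$ with $C$ locally bounded. The expansions about $\sigma=\re s$ therefore converge locally uniformly on $D$.

For $P\in\Sigma$, the function $|\bw|^2+(\im\ell_\bw(P))^2/R^2$ takes some value below $1$. Its minimum over $\RR^d$ is at
\[
\bw(P)=\frac{\im P^0\ \im\bP}{R^2+|\im\bP|^2}.
\]
Hence $P\mapsto(\ell_{\bw(P)}(P),\bw(P))$ is a continuous map from $\Sigma$ to $D$. By Lemma~\ref{match}, following it by $\Phi$ gives the identity. As $D$ is convex, $\Sigma$ is contractible.

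\textit{Step 2: uniformization.} Fix an event $O$ of the worldline. The surface $\Sigma$ is not compact, so there is a biholomorphic map $Z:\Delta\to\Sigma$ with $\Delta=S$ or $\Delta=\CC$. Normalize it by $Z(0)=O$ and $(Z^0)'(0)>0$. This determines $Z$ once $(Z^0)'(0)$ is given. Since $\Sigma$ is invariant under conjugation, it follows that $\overline{Z(\bar z)}=Z(z)$. Thus $Z(z)$ is real exactly when $z$ is real, and $Z(\RR)$ is the worldline. By \eqref{nozero}, connectedness and the normalization,
\[
\im\langle e,Z(z)\rangle>0\qquad\text{for all }e\in H\text{ and }\im z>0 .
\]

Suppose $\Delta=\CC$. An entire function that is real on $\RR$ and preserves the upper half-plane is affine. So $Z(z)=O+uz$, where $u$ is tangent to the worldline and hence timelike. For large $y$ we then have $\im\langle e,Z(iy)\rangle>R$ for all $e\in H$, and $Z(iy)$ lies in no $\Omega_\bw$. This is impossible, so $\Delta=S$.

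\textit{Step 3: comparison with each observer's time.} Let $e=\gamma(1,\bw)\in H$, so that $\langle e,P\rangle=\gamma\ell_\bw(P)$. The function $\psi(t)=Z^{-1}(\Phi(t/\gamma,\bw))$ maps $S$ holomorphically into $S$ and is real on $\RR$. So $\im\psi(t)-\im t$ is bounded and harmonic on $0<\im t<R$. It vanishes on the lower edge, and its upper limit on the upper edge is at most $0$. By the Phragm\'en--Lindel\"of principle, $\im\psi(t)\le\im t$. We claim that
\be\label{dom}
\im\langle e,Z(z)\rangle\ge\im z\qquad(0<\im z<R).
\ee
If the left side is at least $R$, this is clear. Otherwise $z=\psi(\langle e,Z(z)\rangle)$ by Lemma~\ref{match}, and \eqref{dom} is the inequality just proved.

\textit{Step 4: the measure.} Pass to the variable \eqref{theta}. Applying \eqref{loewner} to $\langle e,Z\rangle$ for the vectors $e$ of a basis contained in $H$ gives \eqref{rep}. By \eqref{dom}, each function $\langle e,Z\rangle-z$ is represented by a positive measure. By uniqueness this measure is $\langle e,dm\rangle-(R/\pi)\,d\xi$, which proves \eqref{cone}.
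\end{proof}

\subsection{Every measure gives a motion}

The argument for the converse resembles Biane's inversion of the map $z+G(z)$ in free probability \cite{Biane}.

\begin{proof}[Proof of (c)$\Rightarrow$(a)]
Let $m$ satisfy \eqref{cone}, and define $Z$ on $S$ by \eqref{rep} and \eqref{theta}. For $e\in H$ put $t(z)=\langle e,Z(z)\rangle=z+g(z)$. Then $g$ has the form \eqref{loewner} with $\mu\ge0$, so $t'(z)\ge1$ on $\RR$. As this holds for all $e\in H$, the curve $Z(\RR)$ is timelike and complete.

Write $\pi z/(2R)=\sigma+i\beta$ with $0<\beta<\pi/2$. A direct computation gives
\[
\im\frac{\vartheta}{1-\xi\vartheta}=\frac{\sin2\beta}{2\left[(\cosh\sigma-\xi\sinh\sigma)^2-(1-\xi^2)\sin^2\beta\right]} .
\]
The denominator is positive and nonincreasing in $\beta$, and $\sin2\beta/(\pi-2\beta)$ is increasing. Therefore $\im g/(R-y)$ is nondecreasing in $y=\im z\in(0,R)$. This gives
\[
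\re t'(z)=1+\partial_y\im g\ \ge\ 1-\frac{\im g}{R-y}=\frac{R-\im t(z)}{R-y}.
\]
Using also $\im g\ge0$ and the reflection $z\mapsto\bar z$, we obtain for all $z\in S$
\[
|\im z|\le|\im t(z)|,\qquad |t'(z)|\ge1-\frac{|\im t(z)|}{R}.
\]

Now continue the real inverse $z(t)$ along a smooth compact path in $S$. The path lies in $|\im t|\le R-\varepsilon$ for some $\varepsilon>0$. Its lift stays in $|\im z|\le R-\varepsilon$ and satisfies $|dz/dt|\le R/\varepsilon$, so the continuation never stops. By the monodromy theorem, $z(t)$ is holomorphic on $S$. So is $Z(z(t))$, which is (a) for the frame $e$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\textbf{Remark:} formula \eqref{rep} is a covariant averaging. Take any measurable history of four-velocities $u(\tau)\in H$, possibly with jumps. Put $\xi=\tanh(\pi\tau/2R)$ and $dm=(R/\pi)\,u\,d\xi$. If this measure is finite, it satisfies \eqref{cone}, and differentiating \eqref{rep} gives
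\be\label{blur}
\frac{dZ}{dz}=\int_{\RR}K(z-\tau)\,u(\tau)\,d\tau,\qquad K(\tau)=\frac{\pi}{4R}\operatorname{sech}^2\frac{\pi\tau}{2R}.
\ee
The kernel $K$ has unit integral. Averaging a four-velocity over a proper time of order $R$ in this way always produces a motion that obeys the whole tower \eqref{fact}.

\subsection{The maximal acceleration}

The first member of \eqref{fact} gives $a\le2/R$. All the members at a single event give $a\le8/(3\sqrt3R)$, by Theorem~\ref{event}. This is optimal for one event: in Appendix~\ref{extremal} we exhibit an arc that attains it and obeys \eqref{fact} there. The tower along a complete worldline gives more.

\begin{theorem}\label{sharp}
If a complete worldline satisfies the conditions of Theorem~\ref{main}, then at every event
\be\label{amax}
\boxed{a\le\frac1R\qquad\Bigl(\text{that is, } a\le\frac{c^2}{L}\Bigr).}
\ee
Equality holds at some event if and only if the motion is hyperbolic with proper acceleration $1/R$.
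\end{theorem}

\begin{proof}
Use \eqref{rep} in the comoving frame of the event $O$, with origin $O$ and first axis along the acceleration. We have $X'(0)=\int dm$ and $X''(0)=2\int\xi\,dm$. Hence
\[
\int dm=(T,\mathbf 0)\quad\text{with }T>0,\qquad \int\xi\,dm^1=\tfrac12aT^2 .
\]
Decompose $dm=p(\xi)\,d\xi+dm_s$ with $m_s$ singular, and apply \eqref{cone} to a countable dense subset of $H$. This shows two things.
\begin{itemize}
\item For almost every $\xi$ we have $\langle e,p(\xi)\rangle\ge R/\pi$ for all $e\in H$. Equivalently, $p(\xi)$ is future timelike with norm at least $R/\pi$.
\item The singular part is future causal: $|dm_s^j|\le dm_s^0$ for each $j$.
\end{itemize}
Now let the observer depend on $\xi$, taking $e(\xi)=(1,\xi,0,\ldots,0)/\sqrt{1-\xi^2}$. Then
\be\label{key}
T-\tfrac12aT^2=\int(dm^0-\xi\,dm^1)\ \ge\ \int_{-1}^1\sqrt{1-\xi^2}\,\langle e(\xi),p(\xi)\rangle\,d\xi\ \ge\ \frac R2 .
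\ee
Therefore
\[
a\le\frac{2T-R}{T^2}=\frac1R-\frac{(T-R)^2}{RT^2}\le\frac1R .
\]

Suppose $a=1/R$. Then $T=R$, and \eqref{key} forces $\langle e(\xi),p(\xi)\rangle=R/\pi$ almost everywhere. Since $p$ has norm at least $R/\pi$, the reversed Cauchy--Schwarz inequality gives $p=(R/\pi)\,e(\xi)$. Thus $\int p^0\,d\xi=R=T$, so $m_s^0=0$ and hence $m_s=0$. Inserting this measure in \eqref{rep} yields
\[
t=\frac{R\vartheta}{\sqrt{1-\vartheta^2}},\qquad x_1=\frac{R}{\sqrt{1-\vartheta^2}}-R,\qquad x_2=\cdots=x_d=0 .
\]
This is the hyperbola $(x_1+R)^2-t^2=R^2$. Conversely, the measure $(R/\pi)\,e(\xi)\,d\xi$ is finite and satisfies \eqref{cone}, so this hyperbola does belong to the class.
\end{proof}

We can now say exactly which towers are consistent.

\begin{corollary}\label{towers}
Let $M_1,M_2,\ldots$ be positive numbers, and impose $|d^{n+1}\bx/dt^{n+1}|\le M_n$ at all events and in all frames.
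\begin{enumerate}
\item An accelerated worldline obeying these limits exists if and only if $\inf_n(M_n/n!)^{1/n}>0$.
\item Every complete worldline obeying them has $a\le\limsup_n(M_n/n!)^{1/n}$. For $M_n=(n+1)!/R^n$ this bound is attained.
\end{enumerate}
\end{corollary}

\begin{proof}
If the infimum is zero, so is the lower limit, and \eqref{local} gives $a\equiv0$. If instead $M_n\ge\varepsilon^nn!$ with $\varepsilon>0$, take the hyperbola with $R=2/\varepsilon$. It obeys \eqref{fact}, and $(n+1)!\,(\varepsilon/2)^n\le\varepsilon^nn!$.

For the second statement, let $1/R$ exceed the upper limit. Taylor's theorem gives condition (a), and Theorem~\ref{sharp} gives $a\le1/R$. The hyperbola attains the bound.
\end{proof}

\textbf{Remark:} by \eqref{blur} and Theorem~\ref{sharp}, the averaged motion has $a\le1/R$ however violent the original history $u(\tau)$ is.

\section{Conclusions}

For limits on coordinate-time derivatives that all inertial observers share, the UR conjecture now has a definite answer.

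\begin{enumerate}
\item The tower $c(c/L)^n$ excludes all acceleration, even if it is required only in comoving frames. Positive frame-independent minima do not exist.
\item The tower $(n+1)!\,c(c/L)^n$ is consistent. By Corollary~\ref{towers}, any consistent tower grows at least as fast, up to a change of $L$.
\item This tower follows from a single principle with a single constant: no observer finds a singularity of the motion within $L/c$ of the real time axis. Formula \eqref{rep} lists all the allowed motions.
\item The maximal acceleration $c^2/L$ is a theorem of this principle, with exact constant and a unique extremal motion.
\end{enumerate}

These are kinematical statements in ordinary Minkowski space, and we do not claim that Nature obeys the principle. They do not cover deformed transformation laws. Nor do they exclude geometric limits on \textit{proper-time} derivatives: on a hyperbola, the $n$-th such derivative of the four-velocity has Minkowski magnitude $a^n$.

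\textbf{Question:} the rate $1/R$ in \eqref{fact} is optimal by Theorem~\ref{main}, and Theorem~\ref{sharp} gives the best prefactor for $n=1$. What are the best prefactors for the jerk and beyond? We have not determined them. Formula \eqref{rep} turns each one into a moment problem for $m$.

\appendix

\section{The extremals at one event}\label{extremal}

Both extremals in Theorem~\ref{event} are rectilinear motions $x_1=f(t)$ with $f(0)=f'(0)=0$. For such a motion $s=t-w_1x_1$ depends only on the component $w_1$ of $\bw$. Also, $C_\bw$ sends the first unit vector to a vector of length $\sqrt{1-w_1^2}$, and $1/\gamma\le\sqrt{1-w_1^2}$. So by \eqref{der}, the supremum $A_n$ is already obtained from boosts along the first axis.

\subsection{Fixed order}

For $a=0$ take a straight line, and let $a>0$ otherwise. For $1\le k\le n-1$, the coefficient of $w^{k-1}$ in \eqref{poly} is a nonzero multiple of $a^{k-1}f^{(n+2-k)}(0)$, plus a polynomial in lower derivatives of $f$. Choose $f'''(0),\ldots,f^{(n+1)}(0)$ in turn. This makes $P_n$ equal to $(2n-1)!!\,a^n$ times any prescribed monic polynomial of degree $n-1$. The minimizer in the definition of $E_n$ then gives $A_n=(2n-1)!!\,E_n\,a^n$.

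\subsection{All orders at once}

Consider the cubic
\be\label{cubic}
t=\frac R2\,(3\zeta+\zeta^3),\qquad x_1=\sqrt3\,R\,\zeta^2 .
\ee
It is timelike near $\zeta=0$, where its proper acceleration is $a=8/(3\sqrt3R)$. For $|w|<1$,
\[
s=t-wx_1=\frac R2\,\zeta\,\bigl(\zeta^2-2\sqrt3\,w\zeta+3\bigr).
\]
The quadratic factor has both roots on $|\zeta|=\sqrt3$, so $s$ has exactly one zero in the unit disc. On the circle $\zeta=e^{i\varphi}$,
\[
\frac{|s|^2}{R^2}=\bigl|2\cos\varphi-\sqrt3\,w-i\sin\varphi\bigr|^2=(\sqrt3\cos\varphi-2w)^2+1-w^2\ \ge\ 1-w^2 .
\]
By Rouch\'e's theorem, each value $|s|<R\sqrt{1-w^2}$ is taken exactly once in the unit disc. Hence $x_1$ is a holomorphic function of $t'=\gamma s$ on $|t'|<R$, and $|x_1|<\sqrt3R$ there. Cauchy's estimate and \eqref{boost} give
\[
A_n\le\sqrt3\,\frac{(n+1)!}{R^n}.
\]
The lower limit in \eqref{local} is therefore at most $1/R$, and \eqref{cubic} gives equality in \eqref{local}.

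The factor $\sqrt3$ can be removed. On $|\zeta|\le1$ we have $|x_1|\le\sqrt3R$, while for large $n$ the prefactor in \eqref{fact} is $1$, so a finer estimate is needed. Since $ds/d\zeta=\frac{3R}{2}(\zeta^2-\frac{4w}{\sqrt3}\zeta+1)$, integration by parts in Cauchy's formula gives the Taylor coefficient of order $k$ of $x_1(s)$ as
\[
\frac1{2\pi i\,k}\oint_{|\zeta|=1}\frac{2\sqrt3R\,\zeta\,d\zeta}{s(\zeta)^k}.
\]
Its modulus is at most $2\sqrt3R\,(\gamma/R)^k/k$. With $k=n+1$ this gives $A_n\le2\sqrt3\,n!/R^n$, which implies \eqref{fact} for $n\ge3$. For $n=1$ we have $A_1=a<2/R$. For $n=2$, equation \eqref{poly} with $f'''(0)=0$ gives $A_2=3E_2a^2<6/R^2$. So the cubic obeys the whole tower \eqref{fact} at the event $\zeta=0$.

\section{Joint analyticity}\label{hartogs}

We prove that the function $F(s,\lambda)=\Phi(s,\bw_\lambda)$ of Lemma~\ref{match} is jointly analytic. This is a special case of the Hartogs--Bernstein--Siciak theory of separately analytic functions \cite{Siciak}. We use Hartogs' lemma \cite[Theorem~1.6.13]{Hormander}: if subharmonic functions $u_k$ are locally uniformly bounded above and $\limsup u_k\le C$ pointwise, then for each compact set and each $\varepsilon>0$ we have $u_k\le C+\varepsilon$ on that set for all large $k$.

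Fix real $\sigma_0$ and $\lambda_0$ with $|\bw_{\lambda_0}|<1$, and numbers $0<\rho_1<\rho_2<\rho(\bw_{\lambda_0})$. The worldline is real analytic. By the implicit function theorem, $F$ extends holomorphically to a neighbourhood of a closed bidisc $|s-\sigma_0|\le r$, $|\lambda-\lambda_0|\le\delta$. Shrink $\delta$ so that $\rho(\bw_\lambda)>\rho_2$ for real $\lambda$ in this disc. Expand one component of $F$ as $\sum_kc_k(\lambda)(s-\sigma_0)^k$, and put $u_k=k^{-1}\log|c_k|$ for $k\ge1$.

The functions $u_k$ are subharmonic, and Cauchy's estimates bound them above by a constant $C$. By (a), $\limsup u_k\le-\log\rho_2$ on the real diameter. In each of the two half-discs, $u_k$ is at most the Poisson integral of its boundary values. Fatou's lemma gives
\[
\limsup_{k\to\infty}u_k(\lambda)\le-\omega(\lambda)\log\rho_2+(1-\omega(\lambda))\,C,
\]
where $\omega$ is the harmonic measure of the diameter. Since $\omega(\lambda)\to1$ as $\lambda\to\lambda_0$, we get $\limsup u_k\le-\log\rho_1$ on a complex neighbourhood of $\lambda_0$.

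By Hartogs' lemma the series converges locally uniformly for $|s-\sigma_0|<\rho_1$ and $\lambda$ in that neighbourhood. Its sum is holomorphic in $(s,\lambda)$ and agrees with $F$ for real $\lambda$. The discs $|s-\sigma_0|<\rho_1$ exhaust the strip $|\im s|<\rho(\bw_{\lambda_0})$, which proves the claim.

\end{document}
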